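\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{stit}[subsection]{}

\def\Vv{\mathcal{V}}
\def\Cc{\mathcal{C}}
\def\Gg{\mathcal{G}}
\def\Ii{\mathcal{I}}
\def\Jj{\mathcal{J}}
\def\Kk{\mathcal{K}}
\def\Mm{\mathcal{M}}
\def\Ss{\mathcal{S}}
\def\Ww{\mathcal{W}}
\def\VCat{\Vv\textrm{-}\mathrm{Cat}}
\def\Ext{\mathrm{Ext}}
\def\Ho{\mathrm{Ho}}
\def\Ob{\mathrm{Ob}}
\def\AA{\mathbb{A}}
\def\BB{\mathbb{B}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\EE{\mathbb{E}}
\def\GG{\mathbb{G}}
\def\HH{\mathbb{H}}
\def\Iso{\mathbb{I}}
\def\JJ{\mathbb{J}}
\def\KK{\mathbb{K}}
\def\XX{\mathbb{X}}
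\def\YY{\mathbb{Y}}
\def\eps{\epsilon}

\begin{document}
\title[The canonical model structure on enriched categories]{On the existence of the canonical model structure on enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}Let $\Vv$ be a monoidal model category, not necessarily symmetric, such that $\Vv$-categories with any fixed set of objects inherit a model structure. We prove that the canonical model structure on all small $\Vv$-categories exists if and only if a solution set condition holds, and that its weak equivalences are then the Dwyer-Kan equivalences. The condition holds if $\Vv$ is right proper, and also if $\Vv$ is cofibrantly generated and satisfies a mild presentability assumption. An example shows that it can fail. As a consequence, Muro's Dwyer-Kan model structure is always canonical. The proofs rest on the study of a single $\Vv$-category with five generating cells.\end{abstract}

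\maketitle

\section*{Introduction}

A model structure on a monoidal category $\Vv$ determines a notion of equivalence between $\Vv$-enriched categories. A \emph{Dwyer-Kan equivalence} is a functor which is a weak equivalence on hom-objects and which reaches every object up to homotopy equivalence. As long as the set of objects is fixed, the corresponding model structure can be obtained by transfer from $\Vv$. It is harder to let the objects vary. This was done by Bergner \cite{Be} for simplicial categories, by Tabuada \cite{Ta} for $dg$-categories, and by Lurie \cite{Lu} for a class of combinatorial $\Vv$ in which all objects are cofibrant.

Two general theorems are closest to ours. Berger and Moerdijk \cite{BM} construct the \emph{canonical} model structure on $\VCat$, whose fibrant objects are the categories with fibrant hom-objects. They assume that $\Vv$ is compactly generated and right proper, with cofibrant unit and a generating set of intervals. Muro \cite{Mu2} constructs a model structure with the Dwyer-Kan equivalences as weak equivalences whenever $\Vv$ is combinatorial and satisfies the monoid axiom. He leaves open whether this structure is canonical. Both theorems concern symmetric $\Vv$. The need for a non-symmetric version has recently been pointed out by Strong \cite{Str}, who also expects the fibrations between fibrant objects to admit the same simple description as for simplicial categories.

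In this paper we determine exactly what is needed to pass from fixed to varying sets of objects. Suppose that the model structures with fixed objects exist. We show that all the axioms for $\VCat$ then hold, except possibly one factorisation axiom for functors with non-fibrant codomain. This last axiom is equivalent to a condition of size. The condition follows from right properness alone, so that symmetry, compact generation, cofibrancy of the unit and the generating set can all be removed from the theorem of Berger and Moerdijk. It also holds, without right properness, for combinatorial model categories and for the usual model categories of topological origin. This answers Muro's question and confirms Strong's expectation. Finally, we show by an example that the condition is not automatic.

Both \cite{BM} and \cite{Mu2} depend on a long analysis of pushouts of enriched categories. We replace it by the study of one category $\EE$, freely generated by an arrow with a left and a right homotopy inverse. We obtain the properties of $\EE$ by constructing modules over it, and never compute its hom-objects.

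Section \ref{s1} states the results. Section \ref{s2} constructs the model structure, assuming the properties of $\EE$, and Section \ref{s3} proves these properties. Section \ref{s4} contains the counterexample.

\section{Definitions and main results}\label{s1}

Throughout, $\Vv$ is a monoidal model category in the sense of Hovey \cite[4.2.6]{Ho}. In particular, $\Vv$ is locally small and has small limits and colimits. We write $[X,-]$ for the right adjoint of $-\otimes X$, and $\{X,-\}$ for that of $X\otimes-$. We do not assume that $\Vv$ is symmetric or cofibrantly generated, nor that the unit $I_\Vv$ is cofibrant. We fix a cofibrant replacement $q:Q\to I_\Vv$ and a cylinder $(i_0,i_1):Q\sqcup Q\rightarrowtail C$ for $Q$. The unit axiom says that $q\otimes X$ and $X\otimes q$ are weak equivalences for cofibrant $X$.

Composition in a $\Vv$-category is written $\AA(y,z)\otimes\AA(x,y)\to\AA(x,z)$, and $\AA_x$ stands for the monoid $\AA(x,x)$. The category $\VCat$ of small $\Vv$-categories is complete and cocomplete, and the object-set functor preserves limits and colimits. Its fibre over a set $S$ is denoted $\VCat_S$, and the initial object of this fibre is denoted $S$. Monoids are regarded as $\Vv$-categories on $\{0\}$. A map $s:S\to\Ob(\AA)$ gives a $\Vv$-category $s^*\AA$ on $S$ with hom-objects $\AA(sx,sy)$. A $\Vv$-functor or $\Vv$-category has a property \emph{locally} if it has it on all hom-objects.

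\begin{dfn}The monoidal model category $\Vv$ is \emph{admissible} if for every set $S$, the local weak equivalences and local fibrations define a model structure on $\VCat_S$.\end{dfn}

The adequate monoidal model categories of \cite{BM} are admissible, see \cite[1.5]{BM}. So are the combinatorial symmetric monoidal model categories satisfying the monoid axiom, see \cite[6.3]{SS} and \cite[10.4]{Mu1}.

Put $\pi_0X=\Ho(\Vv)(I_\Vv,X)$. The localisation functor $\Vv\to\Ho(\Vv)$ is lax monoidal. Hence each $\Vv$-category $\AA$ gives a $\Ho(\Vv)$-category, and an ordinary category $\pi_0\AA$ with hom-sets $\pi_0\AA(x,y)$.

\begin{dfn}A $\Vv$-functor $F$ is
\begin{itemize}
\item a \emph{Dwyer-Kan equivalence} if it is a local weak equivalence and $\pi_0F$ is essentially surjective;
\item a \emph{trivial fibration} if it is a local trivial fibration and surjective on objects;
\item a \emph{naive fibration} if it is a local fibration and $\pi_0F$ is an isofibration.
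\end{itemize}
A model structure on $\VCat$ with these trivial fibrations is called \emph{canonical} if its fibrant objects are the locally fibrant $\Vv$-categories. It is called the \emph{Dwyer-Kan model structure} if its weak equivalences are the Dwyer-Kan equivalences.\end{dfn}

The Dwyer-Kan equivalences are the functors inducing an equivalence of $\Ho(\Vv)$-categories. They are therefore closed under retracts and have the 2-out-of-3 property. They also have the 2-out-of-6 property: if $GF$ and $HG$ are Dwyer-Kan equivalences, so are $F$, $G$ and $H$.

\begin{stit}\label{known}Besides Lurie's theorem \cite[A.3.2.4, A.3.2.24]{Lu}, the following is known for symmetric $\Vv$.\vspace{1ex}

(i) If $\Vv$ is adequate and right proper, with cofibrant unit and a generating set of intervals, then the two model structures exist and coincide \cite[1.10]{BM}. Some categories with non-cofibrant unit can be brought into this setting by changing the model structure of $\Vv$, see \cite{Mu3}.

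(ii) If $\Vv$ is combinatorial and satisfies the monoid axiom, then the Dwyer-Kan model structure exists \cite[1.1]{Mu2}.

(iii) The model structure in (ii) is canonical if, moreover, $\Vv$ is a simplicial monoidal model category with cofibrant unit whose weak equivalences are closed under transfinite composition. This is due to Stanculescu \cite[2.3]{St}.\end{stit}

Our criterion involves only categories with two objects. Let $\Vv$ be admissible, let $\BB$ be a $\Vv$-category on $\{0,1\}$, and let $R\to\BB_0$ be a map of monoids. The factorisations $R\sqcup\{1\}\to\HH\to\BB$ in $\VCat_{\{0,1\}}$ form a model category $\Mm(R,\BB)$. Let $\Ext(R,\BB)$ be its full subcategory of those $\HH$ for which $R\to\HH$ is a Dwyer-Kan equivalence. This subcategory is closed under weak equivalences, and all its morphisms are weak equivalences.

\begin{dfn}\label{ssc}An admissible $\Vv$ satisfies the \emph{solution set condition} if each category $\Ext(R,\BB)$ has a set of objects meeting every connected component.

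An \emph{elementary extension} is a Dwyer-Kan equivalence $R\to\HH$ from a monoid to a $\Vv$-category on $\{0,1\}$ such that $R\sqcup\{1\}\to\HH$ is a cofibration in $\VCat_{\{0,1\}}$.\end{dfn}

\begin{thm}\label{main}For an admissible monoidal model category $\Vv$, the following are equivalent:
\begin{enumerate}
\item[(a)]the canonical model structure on $\VCat$ exists;
\item[(b)]the Dwyer-Kan model structure on $\VCat$ exists;
\item[(c)]$\Vv$ satisfies the solution set condition.
\end{enumerate}
In this case the two model structures coincide. The fibrations are the local fibrations with the right lifting property with respect to elementary extensions. A functor with locally fibrant codomain is a fibration if and only if it is a naive fibration.\end{thm}

The proof is given in Section \ref{proof}. Call an object $K$ of $\Vv$ \emph{presentable relative to cofibrations} if, for some regular cardinal $\kappa$, the functor $\Vv(K,-)$ preserves the colimit of every $\kappa$-directed diagram whose transition maps and colimit maps are cofibrations. All objects have this property if $\Vv$ is locally presentable. The same is true if $\Vv$ is a category of diagrams of compactly generated spaces whose cofibrations are objectwise subspace inclusions: take $\kappa$ larger than the number of points of $K$. The property is unaffected by left Bousfield localisation.

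\begin{thm}\label{cases}Let $\Vv$ be admissible. The canonical model structure on $\VCat$ exists under each of the following assumptions:
\begin{enumerate}
\item[(i)]$\Vv$ is right proper;
\item[(ii)]$\Vv$ is cofibrantly generated and every object is presentable relative to cofibrations;
\item[(iii)]$\Vv$ is locally presentable and has an accessible fibrant replacement functor.
\end{enumerate}
In case (i) it is right proper, and its fibrations are exactly the naive fibrations.\end{thm}

\begin{proof}Case (i) is Proposition \ref{rightproper}. The other two cases follow from Proposition \ref{generating} and Lemmas \ref{small1} and \ref{small2}.\end{proof}

For combinatorial $\Vv$, admissibility is itself necessary. The following corollary, proved in Section \ref{proofcor}, applies in particular under the hypotheses of \ref{known}(ii).

\begin{cor}\label{combinatorial}Let $\Vv$ be a combinatorial monoidal model category. The Dwyer-Kan model structure on $\VCat$ exists if and only if $\,\Vv$ is admissible. It is then combinatorial and canonical, and its fibrations between fibrant objects are the naive fibrations.\end{cor}

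In view of Theorem \ref{cases}, one might expect admissibility to suffice in all cases. It does not, as we prove in Section \ref{s4}.

\begin{thm}\label{counter}There is an admissible symmetric monoidal model category $\Vv$, with all objects cofibrant and satisfying the monoid axiom, such that $\VCat$ has neither the canonical nor the Dwyer-Kan model structure.\end{thm}

\begin{rmk}The smallness conditions in \cite{Ho} and \cite{BM} refer to well-ordered chains, whereas Theorem \ref{cases}(ii) refers to directed diagrams. We do not know whether smallness for chains would be enough in \ref{cases}(ii). For right proper $\Vv$ the question does not arise.\end{rmk}

We now introduce the $\Vv$-category on which the proofs are based. For cubical sets it was considered by Lawson \cite[Section 2]{La}.

\begin{dfn}\label{E}The \emph{free homotopy equivalence} is the $\Vv$-category $\EE$ on $\{0,1\}$ generated by maps
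\begin{gather*}f:Q\to\EE(0,1),\qquad g,g':Q\to\EE(1,0),\\ h:Q\otimes C\to\EE(1,1),\qquad h':C\otimes Q\to\EE(0,0),\end{gather*}
subject to the relations
$$h(Q\otimes i_0)=f\circ g,\quad h(Q\otimes i_1)=1_1,\quad h'(i_0\otimes Q)=g'\circ f,\quad h'(i_1\otimes Q)=1_0.$$
Here $\circ$ is composition in $\EE$, and $1_x$ is the map $Q\otimes Q\to I_\Vv\to\EE(x,x)$.\end{dfn}

Thus $\EE$ is obtained from $\{0,1\}$ by attaching five cells along cofibrations of $\Vv$. Since $Q\otimes C$ and $C\otimes Q$ are cylinders for $Q\otimes Q$, the class of $f$ is invertible in $\pi_0\EE$. Sending each generator to the evident map to $I_\Vv$ defines an augmentation $\eps:\EE\to\{0\}$.

\begin{thm}[Free Equivalence Theorem]\label{FET}Let $\Vv$ be admissible.
\begin{enumerate}
\item[(i)]Let $P:\AA\to\BB$ be a local fibration between locally fibrant $\Vv$-categories, and let $\phi:\EE\to\BB$ be a $\Vv$-functor. Let $u:Q\to\AA(a,b)$ be a lift of $\phi(f)$ whose class is invertible in $\pi_0\AA$. Then $\phi$ lifts to a $\Vv$-functor $\EE\to\AA$ taking $f$ to $u$.
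\item[(ii)]The unit $I_\Vv\to\EE_0$ is a trivial cofibration of monoids.
\end{enumerate}\end{thm}

Under the hypotheses of \cite{BM} or \cite{Mu2}, the cofibrancy of $\EE_0$ is a special case of the results on endomorphism monoids in \cite[1.15]{BM} and \cite[Section 7]{Mu2}. For cubical sets, its contractibility is proved in \cite{La}, using work of Dwyer and Kan. The theorem implies that homotopy equivalences are coherent in the sense of Boardman and Vogt \cite[4.16]{BV}, which is shown in \cite{BM} for adequate $\Vv$ with cofibrant unit.

\section{Construction of the model structure}\label{s2}

In this section $\Vv$ is admissible, except in the proof of Corollary \ref{combinatorial}. A \emph{cofibration} of $\VCat$ is a functor with the left lifting property with respect to trivial fibrations. A \emph{trivial cofibration} is a cofibration which is a Dwyer-Kan equivalence. A \emph{fibration} is a functor with the right lifting property with respect to trivial cofibrations. If the Dwyer-Kan model structure exists, it must have these classes of maps.

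\begin{lma}\label{basic}
\begin{enumerate}
\item[(i)]A cofibration (resp. trivial cofibration) of $\,\VCat_S$ has the left lifting property in $\VCat$ with respect to local trivial fibrations (resp. local fibrations).
\item[(ii)]Every $\Vv$-functor is a cofibration followed by a trivial fibration.
\item[(iii)]Every $\Vv$-functor $\AA\to\BB$ is a trivial cofibration of $\,\VCat_{\Ob(\AA)}$ followed by a local fibration.
\item[(iv)]A naive fibration which is a Dwyer-Kan equivalence is a trivial fibration.
\item[(v)]Every fibration is a local fibration.
\end{enumerate}\end{lma}

\begin{proof}For (i), pull the lifting problem back to the object set $S$.

For (ii), let $T=\Ob(\AA)\sqcup\Ob(\BB)$ and let $t:T\to\Ob(\BB)$ be the evident surjection. The inclusion $\AA\to\AA\sqcup\Ob(\BB)$ is a cofibration, so it suffices to factor $\AA\sqcup\Ob(\BB)\to t^*\BB$ in $\VCat_T$. For (iii), pull $\BB$ back to $\Ob(\AA)$ and factor there.

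Part (iv) holds because an essentially surjective isofibration is surjective on objects.

For (v), let $\JJ[X]$ be the $\Vv$-category on $\{0,1\}$ freely generated by a map $X\to\JJ[X](0,1)$. If $j$ is a trivial cofibration of $\Vv$, then $\JJ[j]$ is a trivial cofibration, and these maps detect local fibrations.\end{proof}

We call (iii) a \emph{local factorisation}. For $\BB$ terminal, it yields a locally fibrant replacement $\AA\to\AA_f$.

An \emph{$\AA$-module} is a $\Vv$-functor $M:\AA\to\Vv$, that is, a family of objects with actions $\AA(x,y)\otimes M(x)\to M(y)$. A \emph{full embedding} is a $\Vv$-functor which is injective on objects and locally an isomorphism. The next lemma is due to Fritsch and Latch \cite{FL} for ordinary categories and to Stanculescu \cite[3.1]{St} for enriched ones. We include a short proof, which does not use symmetry.

\begin{lma}\label{full}A cobase change of a full embedding is a full embedding.\end{lma}

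\begin{proof}Let $\DD$ be the pushout of a full embedding $i:\AA\to\BB$ and a functor $\AA\to\CC$. Maps of modules are $\Vv$-functors to the $\Vv$-category of arrows of $\Vv$. Hence the category of $\DD$-modules is the pullback of the categories of $\BB$-modules and $\CC$-modules over that of $\AA$-modules.

Restriction along $i$ has a left adjoint $i_!=\BB\otimes_\AA-$. Since $i$ is a full embedding, we can arrange that $i^*i_!$ is the identity. For an object $c$ of $\CC$, the modules $\CC(c,-)$ and $i_!(\CC(c,-)|_\AA)$ therefore define a $\DD$-module $M$. By adjunction, a map $M\to N$ of $\DD$-modules is the same as a map $\CC(c,-)\to N|_\CC$, that is, a map $I_\Vv\to N(c)$. So $M\cong\DD(c,-)$, and restriction to $\CC$ shows that $\CC(c,c')\to\DD(c,c')$ is invertible.\end{proof}

\begin{lma}\label{attach}The inclusion $\{0\}\to\EE$ is a cofibration with the left lifting property with respect to naive fibrations between locally fibrant categories. Any cobase change of a coproduct of copies of it is a Dwyer-Kan equivalence.\end{lma}

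\begin{proof}It is the composite of the cofibrations $\{0\}\to\{0,1\}\to\EE$. Let $P:\AA\to\BB$ be a naive fibration between locally fibrant categories, let $\phi:\EE\to\BB$ be given, and let $a$ lie over $\phi(0)$. The class of $\phi(f)$ lifts to an isomorphism $a\to b$ of $\pi_0\AA$. Since $\AA(a,b)\to\BB(Pa,Pb)$ is a fibration between fibrant objects, this isomorphism has a representative $u:Q\to\AA(a,b)$ lying over $\phi(f)$. Theorem \ref{FET}(i) now gives the lift.

For the last assertion we follow \cite{BM,St} and factor the inclusion as $\{0\}\to\EE_0\to\EE$. The cobase change factors accordingly as $\AA\to\AA'\to\AA''$. The first map is bijective on objects. By Theorem \ref{FET}(ii) and Lemma \ref{basic}(i) it has the left lifting property with respect to local fibrations. It is thus a trivial cofibration of $\VCat_{\Ob(\AA)}$. The second map is a full embedding by Lemma \ref{full}. Finally, each new object is isomorphic in $\pi_0\AA''$ to an old one.\end{proof}

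\begin{prp}\label{factor}Any $F:\AA\to\BB$ with $\BB$ locally fibrant factors as a trivial cofibration $k$ followed by a naive fibration. Moreover, $k$ can be chosen to have the left lifting property with respect to naive fibrations between locally fibrant categories.\end{prp}

\begin{proof}Consider all pairs consisting of an object $a$ of $\AA$ and an isomorphism $\alpha:Fa\to b$ of $\pi_0\BB$. Theorem \ref{FET}(i), applied to the functor from $\BB$ to the terminal category, gives for each pair a functor $\EE\to\BB$ taking $f$ to a representative of $\alpha$. Attach a copy of $\EE$ to $\AA$ at $a$ for each pair. Then take a local factorisation of the induced functor to $\BB$. We obtain $k:\AA\to\XX$ and a local fibration $P:\XX\to\BB$. By Lemmas \ref{basic}(i) and \ref{attach}, $k$ has the stated properties.

Let $\beta:Px\to b$ be an isomorphism of $\pi_0\BB$. Choose an isomorphism $\gamma:ka\to x$ of $\pi_0\XX$. By construction, $\beta\circ P\gamma$ lifts to an isomorphism $\delta$ with source $ka$. Then $\delta\gamma^{-1}$ lifts $\beta$, so $P$ is a naive fibration.\end{proof}

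The following argument goes back to Cisinski and Joyal, cf. \cite[1.1]{St}.

\begin{prp}\label{trivcof}A cofibration is a Dwyer-Kan equivalence if and only if it has the left lifting property with respect to naive fibrations between locally fibrant categories. In particular, trivial cofibrations are closed under coproducts and cobase change.\end{prp}

\begin{proof}Let $i:\AA\to\BB$ be a cofibration and let $j:\BB\to\BB_f$ be a locally fibrant replacement. Write $ji=pk$ as in Proposition \ref{factor}.

If $i$ has the lifting property, there is a functor $d$ with $di=k$ and $pd=j$. Then $i$ is a Dwyer-Kan equivalence by 2-out-of-6.

Conversely, let $i$ be a Dwyer-Kan equivalence. Then $p$ is a trivial fibration by Lemma \ref{basic}(iv), so again there is such a $d$. Consider a square $Pu=vi$ in which $P$ is a naive fibration between locally fibrant categories. By Lemma \ref{basic}(i) we can write $v=v'j$. By the lifting property of $k$ there is a functor $w$ with $wk=u$ and $Pw=v'p$. Then $wd$ is a diagonal filler.\end{proof}

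\begin{cor}\label{almost}A functor with locally fibrant codomain is a fibration if and only if it is a naive fibration. The Dwyer-Kan model structure exists if and only if every functor is a trivial cofibration followed by a fibration, and it is then canonical.\end{cor}

\begin{proof}A naive fibration with locally fibrant codomain is a fibration by Proposition \ref{trivcof}. Conversely, a fibration with locally fibrant codomain is a retract of the naive fibration given by Proposition \ref{factor}, and is thus naive. Taking the codomain to be terminal identifies the fibrant objects.

Trivial fibrations are clearly fibrations and Dwyer-Kan equivalences. The converse follows from Lemma \ref{basic}(ii) by the retract argument. Hence all model category axioms hold, apart from the stated factorisation.\end{proof}

Two further lemmas deal with fibrations whose codomain is not locally fibrant.

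\begin{lma}\label{component}Let $P:\XX\to\YY$ be a local fibration, let $R\to\XX$ be a functor from a monoid, and let $y:\{0,1\}\to\Ob(\YY)$ be a map such that $y(0)$ is the image of the object of $R$. Let $\HH$ and $\HH'$ lie in the same component of $\,\Ext(R,y^*\YY)$, with $\HH'$ cofibrant in $\Mm(R,y^*\YY)$. If $\,\HH\to\YY$ lifts to $\XX$ under $R$, then so does $\HH'\to\YY$.\end{lma}

\begin{proof}Let $x:\{0,1\}\to\Ob(\XX)$ be the object map of the given lift. Then $x^*\XX$ is a fibrant object of $\Mm(R,y^*\YY)$ which receives a map from $\HH$. In the homotopy category it therefore receives a map from $\HH'$. As $\HH'$ is cofibrant, this map is represented by an actual morphism.\end{proof}

\begin{lma}\label{recognition}Let $j:\AA\to\XX$ be a Dwyer-Kan equivalence and let $P:\XX\to\YY$ be a local fibration. Suppose that for every object $a$ of $\AA$ and every elementary extension $\AA_a\to\HH$, each functor $\HH\to\YY$ under $\AA_a$ lifts to $\XX$ under $\AA_a$. Then $P$ is a fibration.\end{lma}

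\begin{proof}Trivial cofibrations are stable under cobase change. So it suffices to show that each trivial cofibration $i:\XX\to\CC$ over $\YY$ has a retraction over $\YY$.

For each object $c$ of $\CC$, choose $a$ such that $ija\cong c$ in $\pi_0\CC$. Factor the map $\AA_a\sqcup\{1\}\to(ija,c)^*\CC$ of $\VCat_{\{0,1\}}$ as a cofibration into some $\HH^c$, followed by a trivial fibration. Then $\AA_a\to\HH^c$ is an elementary extension. Attaching all the $\HH^c$ to $\XX$ gives a trivial cofibration $\XX\to\CC'$, which by hypothesis has a retraction over $\YY$. The induced functor $\CC'\to\CC$ is surjective on objects, and is a Dwyer-Kan equivalence by 2-out-of-3.

Take a local factorisation $\CC'\to\CC''\to\CC$. The retraction extends to $\CC''$ over $\YY$, because $P$ is a local fibration. The functor $\CC''\to\CC$ is a trivial fibration, so it has a section under $\XX$. The composite $\CC\to\CC''\to\XX$ is the required retraction.\end{proof}

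\subsection{Proof of Theorem \ref{main}}\label{proof}\hfill\vspace{1ex}

(c)$\Rightarrow$(b). By Corollary \ref{almost} we have to factor an arbitrary functor $F:\AA\to\BB$. For all objects $a$ of $\AA$ and $b$ of $\BB$, choose a set of cofibrant objects of $\Ext(\AA_a,(Fa,b)^*\BB)$ meeting every component. Attach all these elementary extensions to $\AA$, and take a local factorisation of the induced functor to $\BB$. By Proposition \ref{trivcof} this writes $F$ as a trivial cofibration $\AA\to\XX$ followed by a local fibration $P$. By construction and Lemma \ref{component}, the hypothesis of Lemma \ref{recognition} holds. So $P$ is a fibration.\vspace{1ex}

(b)$\Rightarrow$(c). Factor $R\to\BB$ as a trivial cofibration $R\to\XX$ followed by a fibration, and let $x_0$ be the image in $\XX$ of the object of $R$. For each object $x$ of $\XX$ over $1$, the category $(x_0,x)^*\XX$ belongs to $\Ext(R,\BB)$. Every component of $\Ext(R,\BB)$ contains a cofibrant object $\HH$. Since $R\to\HH$ is a trivial cofibration, $\HH$ maps to one of the $(x_0,x)^*\XX$.\vspace{1ex}

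(b)$\Rightarrow$(a) is part of Corollary \ref{almost}.\vspace{1ex}

(a)$\Rightarrow$(b). Let $\Ww$ be the class of weak equivalences of a canonical model structure. We show that $\Ww$ is the class of Dwyer-Kan equivalences.

First let $u:\AA\to\BB$ be a functor between locally fibrant categories. If $u\in\Ww$, then by Brown's factorisation $u$ is a section of a trivial fibration followed by a trivial fibration. If $u$ is a Dwyer-Kan equivalence, it has the same form: apply Proposition \ref{factor} to $(1,u):\AA\to\AA\times\BB$, and Lemma \ref{basic}(iv) to the two projections. So the two classes agree on such functors.

Next, let $P$ be a fibration between fibrant objects of the canonical structure. In the factorisation of $P$ given by Proposition \ref{factor}, the cofibration lies in $\Ww$ by the previous paragraph. Hence $P$ is a retract of a naive fibration, and in particular a local fibration.

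Now factor a locally fibrant replacement $j:\AA\to\AA_f$ in the canonical structure, as a cofibration $k\in\Ww$ followed by a fibration $P$. As $P$ is a local fibration, $j$ is a retract of $k$ by Lemma \ref{basic}(i). Thus $j$ lies in both classes. Every functor $\AA\to\BB$ extends to a functor $\AA_f\to\BB_f$, so the two classes agree by 2-out-of-3.\vspace{1ex}

The descriptions of the fibrations follow from Lemma \ref{basic}(v), Lemma \ref{recognition} with $j$ the identity, and Corollary \ref{almost}.\qed\vspace{1ex}

We turn to Theorem \ref{cases}. Let $\Iso$ be the $\Vv$-category on $\{0,1\}$ with all hom-objects $I_\Vv$. As in \cite{BM}, a \emph{$\Vv$-interval} is a cofibrant object of $\VCat_{\{0,1\}}$ weakly equivalent to $\Iso$. By Theorem \ref{FET}(ii), $\eps$ is a Dwyer-Kan equivalence, so $\EE$ is a $\Vv$-interval. The use of right properness below is an idea of Bousfield, cf. \cite[1.4]{St}.

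\begin{prp}\label{rightproper}If $\,\Vv$ is right proper, then the Dwyer-Kan model structure exists and is right proper. For a local fibration $P:\XX\to\YY$ the following are equivalent:
\begin{enumerate}
\item[(i)]$P$ is a fibration;
\item[(ii)]$P$ has the right lifting property with respect to $\{0\}\to\HH$ for all $\Vv$-intervals $\HH$;
\item[(iii)]$P$ is a naive fibration.
\end{enumerate}\end{prp}

\begin{proof}Given $\AA\to\BB$, factor $\AA\to\BB_f$ as a trivial cofibration $\AA\to\AA'$ followed by a fibration, and put $\AA''=\BB\times_{\BB_f}\AA'$. The projection $\AA''\to\AA'$ is bijective on objects and, by right properness, a local weak equivalence. So $\AA\to\AA''$ is a Dwyer-Kan equivalence, while $\AA''\to\BB$ is a fibration. Applying Lemma \ref{basic}(ii) to the former gives the factorisation required in Corollary \ref{almost}.

(i)$\Rightarrow$(ii) holds because $\{0\}\to\HH$ is a trivial cofibration.

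(ii)$\Rightarrow$(iii). Let $\alpha:Px\to y$ be an isomorphism of $\pi_0\YY$, and put $s=(Px,y)$. Represent $\alpha$ by a functor $\EE\to s^*\YY_f$, and factor this in $\VCat_{\{0,1\}}$ as a weak equivalence $\EE\to\KK$ followed by a fibration. Let $\HH$ be a cofibrant replacement of $s^*\YY\times_{s^*\YY_f}\KK$. Then $\HH\to\KK$ is a weak equivalence. So $\HH$ is a $\Vv$-interval, and $\alpha$ is the image of an isomorphism $0\to1$ of $\pi_0\HH$. Lifting $\HH\to\YY$ at $x$ lifts $\alpha$.

(iii)$\Rightarrow$(i). Take a local factorisation $\XX\to\XX'\to\YY_f$. The second map is a naive fibration, hence a fibration, and so is its pullback $\XX''\to\YY$. The functor $\XX\to\XX''$ is bijective on objects and a local weak equivalence. In a local factorisation $\XX\to\XX'''\to\XX''$, the second map is thus a trivial fibration. By Lemma \ref{basic}(i), $P$ is a retract of the fibration $\XX'''\to\YY$.

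Finally, consider the pullback of a Dwyer-Kan equivalence along a naive fibration. It is a local weak equivalence because $\Vv$ is right proper, and it is essentially surjective on $\pi_0$ because isomorphisms lift. So $\VCat$ is right proper.\end{proof}

Consider the $\Vv$-categories on $\{0,1\}$ whose two objects are isomorphic in $\pi_0$. A set $\Gg$ of them is \emph{weakly initial} if each of them receives a map in $\VCat_{\{0,1\}}$ from a member of $\Gg$. For $\GG\in\Gg$, choose a cofibrant replacement of monoids $R_\GG\to\GG_0$. Factoring $R_\GG\sqcup\{1\}\to\GG$ gives an elementary extension $\theta_\GG:R_\GG\to\tilde{\GG}$ and a map $\tilde{\GG}\to\GG$. Both the notion and the maps $\theta_\GG$ are due to Muro \cite[Section 4]{Mu2}.

\begin{prp}\label{generating}If a weakly initial set $\,\Gg$ exists, then $\Vv$ satisfies the solution set condition. The fibrations are then the local fibrations with the right lifting property with respect to the $\theta_\GG$.\end{prp}

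\begin{proof}Given $R\to\BB_0$, factor it as a trivial cofibration of monoids $R\to R'$ followed by a fibration. Let $\HH$ belong to $\Ext(R,\BB)$, and choose a map $\GG\to\HH$ with $\GG\in\Gg$. Factor $R\to\HH_0$ as a trivial cofibration $R\to R''$ followed by a trivial fibration. Then $R_\GG\to\HH_0$ lifts to $R''$, and there is a map $R''\to R'$ under $R$ and over $\BB_0$. Cobase changes of $\theta_\GG$ are Dwyer-Kan equivalences by Proposition \ref{trivcof}. We therefore get morphisms
$$\HH\longleftarrow R''\sqcup_{R_\GG}\tilde{\GG}\longrightarrow R'\sqcup_{R_\GG}\tilde{\GG}$$
in $\Ext(R,\BB)$. The object on the right is determined by $\GG$ and by two maps $R_\GG\to R'$ and $\tilde{\GG}\to\BB$. These data form a set.

Now let $P$ be a local fibration with the stated lifting property, and consider a lifting problem for an elementary extension $R\to\HH$. With $R''$ as above, we can lift first on $R''$, by Lemma \ref{basic}(i), and then on $R''\sqcup_{R_\GG}\tilde{\GG}$. Lemma \ref{component} gives a lift on $\HH$. So $P$ is a fibration by Theorem \ref{main}. The converse is clear.\end{proof}

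Say that $\pi_0$ is \emph{bounded} if for each object $X$ of $\Vv$ there is a set $\Ss(X)$ of maps $X\to X'$ such that, for every map $X\to Z$:
\begin{itemize}
\item each element of $\pi_0Z$ comes from $\pi_0X'$, for some factorisation $X\to X'\to Z$ with first map in $\Ss(X)$;
\item any two elements of $\pi_0X$ with the same image in $\pi_0Z$ have the same image in $\pi_0X'$, for some such factorisation.
\end{itemize}

\begin{lma}\label{small1}If $\pi_0$ is bounded, then a weakly initial set exists.\end{lma}

\begin{proof}Let $\KK$ be a $\Vv$-category on $\{0,1\}$ with mutually inverse isomorphisms $\alpha:0\to1$ and $\beta:1\to0$ in $\pi_0\KK$. Choose maps $X\to\KK(0,1)$ and $Y\to\KK(1,0)$, with $X$ and $Y$ taken from $\Ss(\emptyset)$, and classes $\xi\in\pi_0X$ and $\eta\in\pi_0Y$ mapping to $\alpha$ and $\beta$.

Composition and identity give a map $(Y\otimes X)\sqcup I_\Vv\to\KK(0,0)$ which on $\pi_0$ identifies $\eta\otimes\xi$ with the unit class. It factors through a map $(Y\otimes X)\sqcup I_\Vv\to U$ in $\Ss((Y\otimes X)\sqcup I_\Vv)$ which already identifies them. Choose $(X\otimes Y)\sqcup I_\Vv\to U'$ over $\KK(1,1)$ in the same way.

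Let $\GG$ be generated by $X$, $Y$, $U$ and $U'$, placed in the corresponding hom-objects, subject to the relations that $U$ and $U'$ restrict to composition and identity. Then $\GG$ maps to $\KK$, and $\xi$ and $\eta$ are mutually inverse in $\pi_0\GG$. There is only a set of such presentations.\end{proof}

\begin{lma}\label{small2}In cases (ii) and (iii) of Theorem \ref{cases}, $\pi_0$ is bounded.\end{lma}

\begin{proof}In case (iii), let $T$ be an accessible fibrant replacement functor. Then $\pi_0Z$ is the coequaliser of $\Vv(C,TZ)\rightrightarrows\Vv(Q,TZ)$, so $\pi_0$ is accessible. Choose $\kappa$ such that $\Vv$ is locally $\kappa$-presentable, $X$ is $\kappa$-presentable, and $\pi_0$ preserves $\kappa$-filtered colimits. The maps from $X$ to $\kappa$-presentable objects, taken up to isomorphism, form a suitable set $\Ss(X)$.

In case (ii) we use the standard decomposition of a cell complex into small subcomplexes, cf. \cite{MRV}. Let $\Ii$ and $\Jj$ be the generating cofibrations and trivial cofibrations, and let $X\to X_f$ be a trivial cofibration into a fibrant object. Choose a regular cardinal $\kappa$ witnessing the presentability of $X$, $X_f$, $Q$, $C$ and all domains of maps in $\Ii\cup\Jj$. Call a set \emph{small} if it has fewer than $\kappa$ elements. Let $\Ss(X)$ represent the relative $\Ii$-cell complexes on $X$ with a small set of cells.

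Factor a given map $X\to Z$ as a relative $\Ii$-cell complex $X\to Y$ followed by a trivial fibration. Let $Y\to Y'$ be a relative $\Jj$-cell complex with $Y'$ fibrant, so that $\pi_0Z\cong\pi_0Y'$. Attach the cells of $X\to Y'$ one at a time in a well-ordered sequence, with the $\Ii$-cells first.

By transfinite induction we choose for each cell $w$ a small closed set $s(w)$ of earlier cells, and a factorisation of the attaching map of $w$ through $Y_{s(w)}$. Here a set $T$ of cells is \emph{closed} if it contains $s(v)$ for all $v\in T$, and $Y_T$ is obtained from $X$ by attaching the cells of $T$ along the chosen maps. A map out of $Y_T$ consists of a map out of $X$ and compatible maps out of the cells of $T$. It follows that for closed sets $T\subset T'$, the map $Y_T\to Y_{T'}$ is a relative cell complex with cells $T'\setminus T$. It also follows that $Y_{T'}$ is the $\kappa$-directed colimit of the $Y_T$ with $T\subset T'$ small and closed. Applied to the set $T'$ of predecessors of $w$, this makes the inductive choice possible.

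Thus $Y'$ is the $\kappa$-directed colimit of the $Y_T$ with $T$ small and closed. The set $T^\circ$ of $\Ii$-cells in $T$ is closed, $Y_{T^\circ}\to Y_T$ is a weak equivalence, and $Y_{T^\circ}$ maps to $Y$ and hence to $Z$. So it suffices to check the two conditions for the factorisations $X\to Y_T\to Y'$.

Any map $Q\to Y'$ factors through some $Y_T$, which gives the first condition. For the second, represent the two classes by maps $u,v:Q\to X_f$, and extend $X\to Y'$ to $e:X_f\to Y'$. There is a homotopy $C\to Y'$ from $eu$ to $ev$. For sufficiently large $T$, both $e$ and the homotopy factor through $Y_T$, compatibly with their restrictions to $X$ and to the two ends. The two classes then agree in $\pi_0Y_T$.\end{proof}

\subsection{Proof of Corollary \ref{combinatorial}}\label{proofcor}\hfill\vspace{1ex}

Let $\Vv$ be combinatorial. If $\Vv$ is admissible, then Theorems \ref{main} and \ref{cases}(ii) apply. The category $\VCat$ is locally presentable \cite{KL}. Its cofibrations are generated by $\emptyset\to\{0\}$ and the $\JJ[i]$ with $i\in\Ii$. By Proposition \ref{generating}, its trivial cofibrations are generated by the $\theta_\GG$ and the $\JJ[j]$ with $j\in\Jj$.

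Conversely, suppose that the Dwyer-Kan model structure exists. By the transfer theorem \cite[11.3.2]{Hi}, a model structure on $\VCat_S$ exists provided that the relative cell complexes built from the free maps on $\Jj$ are local weak equivalences. In $\VCat$, such a map is a transfinite composite of cobase changes of the $\JJ[j]$. These are cofibrations and Dwyer-Kan equivalences, hence so is the composite.\qed

\section{The free homotopy equivalence}\label{s3}

This section proves Theorem \ref{FET}. It makes no use of the results of Section \ref{s2}.

Let $\AA$ be locally fibrant. Composition with a map $u:Q\to\AA(a,b)$ gives maps of fibrant objects
$$u_*:\AA(c,a)\to\{Q,\AA(c,b)\}\quad\textrm{and}\quad u^*:\AA(b,c)\to[Q,\AA(a,c)].$$
By the unit axiom, $Y\to\{Q,Y\}$ and $Y\to[Q,Y]$ are weak equivalences for fibrant $Y$. Under these identifications, $u_*$ and $u^*$ represent composition with the class of $u$ in $\Ho(\Vv)$. So they are weak equivalences if this class is invertible in $\pi_0\AA$. Conversely, if $u^*$ is a weak equivalence for all $c$, the class is invertible by the Yoneda lemma.

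We need a relative form of the homotopy extension and lifting property, cf. \cite{Vo}.

\begin{lma}\label{HELP}Consider a commutative square $p'w=w'p$ of fibrant objects of $\,\Vv$, in which $w:X\to Y$ and $w':X'\to Y'$ are weak equivalences, and $p:X\to X'$ and $p':Y\to Y'$ are fibrations. Let $x':Q\to X'$, $y:Q\to Y$ and $k':C\to Y'$ satisfy $k'i_0=w'x'$ and $k'i_1=p'y$. Then $x'$ and $k'$ lift to maps $x:Q\to X$ and $k:C\to Y$ with $ki_0=wx$ and $ki_1=y$.\end{lma}

\begin{proof}Since $i_1$ is a trivial cofibration, $k'$ has a lift $\tilde{k}$ with $\tilde{k}i_1=y$. The map $X\to X'\times_{Y'}Y$ is a weak equivalence between fibrant objects of $\Vv/X'$. Hence $x'$ has a lift $x$ whose image is homotopic to $(x',\tilde{k}i_0)$ over $X'$. The two maps $(wx,y)$ and $(\tilde{k}i_0,y)$ from $Q\sqcup Q$ to $Y$ are then homotopic in $\Vv/Y'$, where $Y$ is fibrant. The second extends along the cofibration $Q\sqcup Q\to C$ over $Y'$. By the homotopy extension property, so does the first.\end{proof}

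\subsection{Proof of Theorem \ref{FET}(i)}\hfill\vspace{1ex}

Apply Lemma \ref{HELP} to the weak equivalence $u_*:\AA(b,a)\to\{Q,\AA(b,b)\}$, lying over the corresponding weak equivalence for $Pu$. Take $x'=\phi(g)$, and let $y$ and $k'$ be the adjoints of $1_b$ and $\phi(h)$. This gives lifts of $\phi(g)$ and $\phi(h)$ satisfying the first two relations of Definition \ref{E}. The same argument for $u^*:\AA(b,a)\to[Q,\AA(a,a)]$ gives lifts of $\phi(g')$ and $\phi(h')$ satisfying the other two.\qed\vspace{1ex}

For part (ii) we use $\EE$-modules. By Definition \ref{E}, an $\EE$-module is a pair of objects $(M_0,M_1)$ with operations
\begin{gather*}f:Q\otimes M_0\to M_1,\qquad g,g':Q\otimes M_1\to M_0,\\ h:Q\otimes C\otimes M_1\to M_1,\qquad h':C\otimes Q\otimes M_0\to M_0.\end{gather*}
On the two ends of the cylinder, $h$ must restrict to $f(Q\otimes g)$ and $q\otimes q\otimes M_1$, and $h'$ must restrict to $g'(Q\otimes f)$ and $q\otimes q\otimes M_0$. A map of modules is a pair of maps commuting with the five operations. The same description applies to $\Vv$-functors from $\EE$ to the $\Vv$-category of right modules over a monoid $R$, with all maps $R$-linear.

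\begin{prp}\label{cofibrant}The monoid $\,\EE_0$ is cofibrant.\end{prp}

\begin{proof}It suffices to show that every trivial fibration of monoids $p:R\to\EE_0$ has a section. Through $p$, the module $\EE(0,-)$ takes values in right $R$-modules. We shall construct an $\EE$-module $(R,N)$ in right $R$-modules, together with a module map $(p,\nu):(R,N)\to\EE(0,-)$. The action at $0$ is then a map of monoids $s$ from $\EE_0$ to the monoid of $R$-linear endomorphisms of $R$, which is $R$. Since $p$ is $\EE_0$-linear, evaluation at the unit of $R$ gives $ps=\mathrm{id}$.

Call a map of right $R$-modules \emph{projective} if it has the left lifting property with respect to those $R$-linear maps which are trivial fibrations in $\Vv$. If $i$ is a cofibration of $\Vv$, then $i\otimes R$ is projective. So is the pushout-product of $i$ with any projective map, as one sees by adjunction using $\{-,-\}$. Recall that colimits of right $R$-modules are computed in $\Vv$.

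We construct $N$ as the colimit of a sequence of projective maps
$$\emptyset=N_{-1}\longrightarrow N_0\longrightarrow N_1\longrightarrow\cdots.$$
Put $N_0=Q\otimes R$. Let $f:Q\otimes R\to N_0$ be the identity, and let $\nu:N_0\to\EE(0,1)$ be $f(Q\otimes p)$. Suppose inductively that we have constructed $N_n$ and $R$-linear maps
$$\nu:N_n\to\EE(0,1),\qquad g:Q\otimes N_{n-1}\to R,\qquad h:Q\otimes C\otimes N_{n-1}\to N_n,$$
such that $h$ has the required ends, and $(p,\nu)$ commutes with $f$, $g$ and $h$.

The map $Q\otimes N_{n-1}\to Q\otimes N_n$ is projective. Lifting against $p$, we can therefore extend $g$ to $Q\otimes N_n$ in such a way that $pg=g(Q\otimes\nu)$. Next consider the projective pushout-product
$$\big(Q\otimes(Q\sqcup Q)\otimes N_n\big)\cup\big(Q\otimes C\otimes N_{n-1}\big)\longrightarrow Q\otimes C\otimes N_n.$$
Its domain maps to $N_n$, by $f(Q\otimes g)$ and $q\otimes q\otimes N_n$ on the first part and by $h$ on the second. Let $N_{n+1}$ be the pushout. The resulting map $Q\otimes C\otimes N_n\to N_{n+1}$ extends $h$ and has the required ends. Extend $\nu$ by $h(Q\otimes C\otimes\nu)$ on the new cell. This is consistent, because the relations hold in $\EE(0,-)$. The induction is complete.

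As $Q\otimes-$ and $Q\otimes C\otimes-$ preserve colimits, we obtain $\nu$, $f$, $g$ and $h$ on the colimit $N$. The map $\emptyset\to Q\otimes N$ is projective, so lifting against $p$ defines $g':Q\otimes N\to R$. Finally, $(Q\sqcup Q)\otimes Q\otimes R\to C\otimes Q\otimes R$ is projective, so one more lift defines $h'$ with the required ends.\end{proof}

\begin{lma}\label{replace}Every $\EE$-module is connected by objectwise weak equivalences to an objectwise cofibrant and fibrant $\EE$-module.\end{lma}

\begin{proof}Let $M\to M''$ be a map of modules. Factor both components as $M_i\to M'_i\to M''_i$, using the same one of the two factorisations of $\Vv$. By the pushout-product axiom, we can solve the lifting problems which define $f$, $g$, $g'$ and then $h$, $h'$ on $M'$ compatibly with $M$ and $M''$. Apply this first to the map from the initial module, and then to the map to the terminal module.\end{proof}

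The idea of the next proof is to compare an arbitrary module with a constant one. The comparison uses endomorphism objects of diagrams, a familiar device for transferring algebraic structures, cf. \cite[3.5]{BM0}.

\begin{prp}\label{contractible}The unit $\eta:I_\Vv\to\EE_0$ is a weak equivalence.\end{prp}

\begin{proof}Let $M$ be an objectwise cofibrant and fibrant module weakly equivalent to $\EE(0,-)$, and put $X=M_0$. Through $\eps$, the pair $(X,X)$ is also an $\EE$-module, which we call constant. Put $T_i=M_i\sqcup X$.

Factor the codiagonal of $X$ as a cofibration $T_0\to Z_0$ followed by a trivial fibration $Z_0\to X$. Since the class of $f$ is invertible in $\pi_0\EE$, the operation $f:Q\otimes M_0\to M_1$ is a weak equivalence. Together with $q\otimes X$, it gives a weak equivalence of cofibrant objects $Q\otimes T_0\to T_1$. Let $Z_1$ be a fibrant replacement, by a trivial cofibration, of the pushout of
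$$Q\otimes Z_0\longleftarrow Q\otimes T_0\longrightarrow T_1.$$
Then $T_1\to Z_1$ is a cofibration, and $Q\otimes Z_0\to Z_1$ is a weak equivalence between cofibrant objects.

Define $\Vv$-categories on $\{0,1\}$ by
$$\BB(i,j)=[M_i,M_j]\times[X,X],\qquad\AA(i,j)=\BB(i,j)\times_{[T_i,Z_j]}[Z_i,Z_j].$$
Thus $\AA$ consists of the maps between the two diagrams $M_i\to Z_i\leftarrow X$. Each $[Z_i,Z_j]\to[T_i,Z_j]$ is a fibration between fibrant objects. Hence $\AA\to\BB$ is a local fibration between locally fibrant categories.

The module $M$ and the constant module define a functor $\phi:\EE\to\BB$. The map $Q\otimes Z_0\to Z_1$ defines a lift $u:Q\to\AA(0,1)$ of $\phi(f)$. For $j=0,1$, the map $u^*:\AA(1,j)\to[Q,\AA(0,j)]$ is a map between pullbacks of fibrant objects along fibrations. It is induced by precomposition with the weak equivalences of cofibrant objects
$$Q\otimes M_0\to M_1,\qquad Q\otimes X\to X,\qquad Q\otimes T_0\to T_1,\qquad Q\otimes Z_0\to Z_1.$$
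So $u^*$ is a weak equivalence, and the class of $u$ is invertible in $\pi_0\AA$.

By Theorem \ref{FET}(i), $\phi$ lifts to $\AA$. This makes $(Z_0,Z_1)$ into an $\EE$-module which receives module maps from $M$ and from the constant module. At the object $0$, these maps are the two ends $X\to Z_0$ of a cylinder. They represent the same isomorphism of $\Ho(\Vv)$. Consequently, the action $\EE_0\otimes^LM_0\to M_0$ equals $\eps\otimes^L\mathrm{id}$ in $\Ho(\Vv)$.

Since $M$ is weakly equivalent to $\EE(0,-)$, the multiplication $\EE_0\otimes^L\EE_0\to\EE_0$ also equals $\eps\otimes^L\mathrm{id}$. Precomposing with $\mathrm{id}\otimes^L\eta$ gives $\mathrm{id}=\eta\eps$ in $\Ho(\Vv)$. As $\eps\eta=\mathrm{id}$, the map $\eta$ is invertible in $\Ho(\Vv)$, and hence a weak equivalence.\end{proof}

Propositions \ref{cofibrant} and \ref{contractible} together prove Theorem \ref{FET}(ii).

\section{Failure of the solution set condition}\label{s4}

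We prove Theorem \ref{counter}. The example is a category of small presheaves in the sense of \cite{DL}. Its model structure comes from a reflective factorisation system in the sense of \cite{CHK}. We verify the required properties directly.

\begin{stit}\emph{The monoidal category.} Fix a field $k$. Let $\Cc$ be the large $k$-linear category with a zero object, an object $X_K$ for each finite set $K$ of ordinals, and an object $F_\lambda$ for each ordinal $\lambda$. The only non-zero hom-spaces are
$$\Cc(X_K,X_J)=k\ \ (K\supset J),\qquad\Cc(F_\lambda,F_\mu)=k\ \ (\lambda\geq\mu),\qquad\Cc(X_K,F_\lambda)=\bigoplus_{\alpha\in K}k\,n_\alpha.$$
The generators of the first two kinds are called canonical. A composite of canonical maps is canonical, and the composite of $n_\alpha$ with a canonical map is $n_\alpha$. Put
$$X_K\otimes X_J=X_{K\cup J},\qquad X_K\otimes F_\lambda=F_\lambda\otimes X_K=F_\lambda,\qquad F_\lambda\otimes F_\mu=0.$$
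Tensoring with a canonical map between objects $X_K$ takes canonical maps to canonical maps, and $n_\alpha$ to $n_\alpha$. All other tensor products of generators have codomain $0$. This makes $\Cc$ a strict symmetric monoidal category with unit $X_\emptyset$.

For a $k$-linear presheaf $Y$ on $\Cc$, write $Y_K=Y(X_K)$ and $Y^\lambda=Y(F_\lambda)$. These spaces are covariant in $K$ and in $\lambda$, and there are maps $n_\alpha:Y^\lambda\to Y_K$ for $\alpha\in K$. We identify an ordinal $\rho$ with the set of smaller ordinals. Say that $Y$ has \emph{level} $\rho$ if the maps $Y^\rho\to Y^\lambda$ for $\lambda\geq\rho$, and the maps
$$Y_{K\cap\rho}\oplus\bigoplus_{\alpha\in K\setminus\rho}Y^\rho\longrightarrow Y_K$$
given by the $n_\alpha$, are all bijective. Then $Y$ also has every higher level. Let $\Vv$ be the category of presheaves having some level.

Presheaves of level $\rho$ are closed under pointwise small limits and colimits. They include the representables $X_K$ for $K\subset\rho$ and $F_\lambda$ for $\lambda\leq\rho$, and their isomorphisms are detected on these objects. Hence they are exactly the left Kan extensions from the small full subcategory on these objects. So $\Vv$ is the free $k$-linear cocompletion of $\Cc$. It is locally small, complete, cocomplete and abelian.

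The tensor product extends cocontinuously to $\Vv$. For $c\in\Cc$ and $Y\in\Vv$, the presheaf $[c,Y]=Y(-\otimes c)$ is given by
$$[X_J,Y]_K=Y_{K\cup J},\quad[X_J,Y]^\lambda=Y^\lambda,\quad[F_\mu,Y]_K=Y^\mu,\quad[F_\mu,Y]^\lambda=0,$$
so it lies in $\Vv$. General internal homs are limits of these. Thus $\Vv$ is closed symmetric monoidal.\end{stit}

\begin{stit}\emph{The weak equivalences.} Call $W\in\Vv$ \emph{local} if all maps $W_J\to W_K$ for $J\subset K$ are bijective and all maps $W^\mu\to W^\lambda$ for $\mu<\lambda$ are zero. All $n_\alpha$ then vanish on $W$.

Write $\bar{Y}=\varinjlim_KY_K$, a vector space which may be a proper class. If $Y$ has level $\rho$, then
\begin{equation}\label{decomp}\bar{Y}=\bar{Y}_\rho\oplus\bigoplus_{\alpha\geq\rho}n_\alpha Y^\rho,\qquad\textrm{where }\bar{Y}_\rho=\varinjlim_{K\subset\rho}Y_K.\end{equation}
The local objects form a reflective subcategory, with reflection $L$ given by
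$$(LY)_K=\bar{Y}\Big/\sum_{\alpha,\lambda}n_\alpha Y^\lambda,\qquad(LY)^\lambda=Y^\lambda\Big/\sum_{\mu<\lambda}\mathrm{im}\,Y^\mu.$$
Indeed, if $Y$ has level $\rho$, then the first space is a quotient of $\bar{Y}_\rho$ and the second vanishes for $\lambda>\rho$. So $LY$ has level $\rho+1$.

Let $\Ww$ be the class of maps inverted by $L$. It has the 2-out-of-3 property, and is closed under retracts, cobase change and transfinite composition. The formulas above show that $[c,W]$ is local whenever $W$ is. Hence so is $[Y,W]$ for all $Y\in\Vv$, and therefore $\Ww$ is closed under tensoring with any object.\end{stit}

\begin{lma}\label{ofs}Every map $A\to Z$ of $\,\Vv$ factors as a map in $\Ww$ followed by a map with the unique right lifting property with respect to $\Ww$.\end{lma}

\begin{proof}Let $\Kk$ be the category of factorisations $A\to A'\to Z$ with first map in $\Ww$. It is locally small and cocomplete. We first find a weakly terminal set in $\Kk$. Put $P=Z\oplus LA$, and let $\rho$ be a level of $A$, $Z$ and $LA$.

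Each $A'$ in $\Kk$ maps to $P$, because $LA'\cong LA$. Let $A''$ be its image. Then $LA'\to LA''$ is surjective, and the composite $LA'\to LA''\to LA$ is bijective. So $A''$ lies in $\Kk$, and we may assume that $A'\subset P$.

For $\lambda>\rho$ we have $(LA')^\lambda=0$. By induction, $A'^\lambda=A'^\rho$ inside $P^\lambda=P^\rho$ for all $\lambda\geq\rho$. Since $LA\to LA'$ is surjective, the subspace $\bar{A}'\subset\bar{P}$ is spanned by the image of $\bar{A}$ and the spaces $n_\alpha A'^\rho$. Applying (\ref{decomp}) to $A$ and $P$, we find that
$$\bar{A}'=U\oplus\bigoplus_{\alpha\geq\rho}n_\alpha A'^\rho\qquad\textrm{for some }U\subset\bar{P}_\rho.$$
Define a subpresheaf $S\subset P$ by $S^\lambda=A'^\lambda$, and by letting $S_K$ be the preimage of $\bar{A}'$ in $P_K$. The last formula shows that $S$ has level $\rho$. Moreover, $A'\subset S$ and $\bar{A}'=\bar{S}$, so $LA'\cong LS$. Thus every object of $\Kk$ maps to one which is a subobject of $P$ of level $\rho$. These form a set.

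A locally small, cocomplete category with a weakly terminal set has a terminal object \cite[V.6]{ML}. Let $A^*$ be terminal in $\Kk$. Consider a lifting problem for a map $B\to B'$ in $\Ww$ against $A^*\to Z$. The pushout $A^*\sqcup_BB'$ belongs to $\Kk$, and diagonal fillers correspond to morphisms $A^*\sqcup_BB'\to A^*$ in $\Kk$ which restrict to the identity of $A^*$. By terminality there is exactly one.\end{proof}

\subsection{Proof of Theorem \ref{counter}}\hfill\vspace{1ex}

By Lemma \ref{ofs}, $\Vv$ is a model category with weak equivalences $\Ww$, in which all maps are cofibrations. The fibrations are the maps with the unique right lifting property with respect to $\Ww$, and the trivial fibrations are the isomorphisms. The pushout-product axiom and the monoid axiom follow from the closure properties of $\Ww$.

To see that $\Vv$ is admissible, factor a map of $\VCat_S$ on each hom-object as in Lemma \ref{ofs}. Since $\Ww$ is closed under tensor products, unique lifting gives the middle terms a unique compatible category structure. For the same reason, the hom-wise fillers of a square between a local weak equivalence and a local fibration form a $\Vv$-functor. So $\VCat_S$ has the required model structure, again with all maps as cofibrations.

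By Theorem \ref{main}, it remains to show that the solution set condition fails. Let $Z=I_\Vv\oplus F_0$, which is a monoid with unit $I_\Vv$ because $F_0\otimes F_0=0$. Let $\BB$ be the $\Vv$-category on $\{0,1\}$ with all hom-objects $Z$. For each ordinal $\alpha$, define $\HH^\alpha$ by
$$\HH^\alpha(0,0)=\HH^\alpha(1,1)=I_\Vv,\qquad\HH^\alpha(0,1)=\HH^\alpha(1,0)=X_{\{\alpha\}},$$
with composition given by the canonical maps. The canonical map $e:X_{\{\alpha\}}\to I_\Vv$ lies in $\Ww$. So $\HH^\alpha\to\Iso$ is a local weak equivalence, and $I_\Vv\to\HH^\alpha$ is a Dwyer-Kan equivalence.

Map $\HH^\alpha(0,1)$ to $Z$ by $(e,n_\alpha)$, and $\HH^\alpha(1,0)$ to $Z$ by $(e,-n_\alpha)$. We have $e\otimes e=e$ and $e\otimes n_\alpha=n_\alpha\otimes e$, so the product of these two maps in either order is $(e,0)$. They thus define a $\Vv$-functor, and $\HH^\alpha$ becomes an object of $\Ext(I_\Vv,\BB)$.

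Let $\HH$ be any object of $\Ext(I_\Vv,\BB)$ and put $Y=\HH(0,1)$. Then $Y$ is weakly equivalent to $I_\Vv$, so $LY\cong I_\Vv$. In particular, $(LY)^\lambda=0$ for all $\lambda$, and by induction $Y^\lambda=0$ for all $\lambda$. Hence $\bar{Y}=(LY)_\emptyset$ is one-dimensional, and morphisms of $\Ext(I_\Vv,\BB)$ induce isomorphisms on it. The image of $\bar{Y}$ in
$$\bar{Z}=k\oplus\bigoplus_\alpha k\,n_\alpha$$
therefore depends only on the component of $\HH$. For $\HH^\alpha$, it is the line spanned by $(1,n_\alpha)$. These lines are pairwise distinct, so $\Ext(I_\Vv,\BB)$ has a proper class of components.\qed

\end{document}
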